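\documentclass[12pt,leqno]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{subcor}[subsubsection]{Corollary}
\newtheorem{sublem}[subsubsection]{Lemma}
\newtheorem{subprop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{subrem}[subsubsection]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\kb}{\overline{k}}

\title{The slope in Greenberg's theorem over general valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
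\maketitle

\begin{abstract}
By the strong approximation theorem of Greenberg and Moret-Bailly, a solution of a polynomial system to order $N\alpha+\delta$ over a Henselian valuation ring with separable completion agrees with an exact solution to order $\alpha$. For equations of degree $d$ in $n$ variables we prove that one can take $N=n^{3n^2/2}d^n$, whatever the value group and the characteristic. The order $d^n$ is optimal. So is the exponent $2$ in $n^2$: over imperfect fields we construct systems of quadrics which require $N\geq\exp(n^{2-o(1)})$. In particular, there is no bound of B\'ezout type $(nd)^{O(n)}$.\smallskip\\
{\slshape 2020 Mathematics Subject Classification:} 13B40, 13F30, 12L10, 14G27, 14Q20.
\end{abstract}

\section{Introduction}

\subsection{Notations}\label{notations}
Let $R$ be a valuation ring which is not a field. We write $K$ for its fraction field, $\widehat K$ for the completion of $K$, and $\ord:K\to\Gamma\cup\{\infty\}$ for the valuation. The valuation of a tuple is the least valuation of its entries. For $\alpha$ in $\Gamma^+:=\{\gamma\in\Gamma\mid\gamma\geq0\}$, let $R_\alpha$ be the quotient of $R$ by the ideal of elements of valuation $\geq\alpha$.

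We call a positive integer $N$ a \emph{slope} for an $R$-scheme $X$ if there is a $\delta\in\Gamma^+$ such that, for all $\alpha\in\Gamma^+$, the sets $X(R_{N\alpha+\delta})$ and $X(R)$ have the same image in $X(R_\alpha)$. If $X\subset\Aa^n_R$ is defined by $f=(f_1,\dots,f_r)$, this says that for $x\in R^n$ and $\alpha\in\Gamma^+$,
\begin{equation}\label{EqSlope}
\ord f(x)\geq N\alpha+\delta\quad\Longrightarrow\quad\exists\,x'\in X(R),\ \ \ord(x'-x)\geq\alpha.
\end{equation}

Moret-Bailly \cite{MB12} proved that if $R$ is Henselian and $\widehat K$ is separable over $K$, then every $R$-scheme of finite presentation has a slope. His proof gives no information on its size. Our first result supplies a value.

\begin{thm}[effective strong approximation]\label{upper}
Assume that $R$ is Henselian and that $\widehat K$ is separable over $K$. Let $X\subset\Aa^n_R$ be defined by finitely many polynomials of degree at most $d$, where $d\geq1$. Let $e$ be an integer with $0\leq e<n$ and $\dim X_K\leq e$. Then
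\begin{equation}\label{EqN}
N=n^{3e(e+1)/2}\,d^{\,n}
\end{equation}
is a slope for $X$.
\end{thm}

For $R$ as in the theorem, let $N_R(n,d)$ be the least integer which is a slope for every closed subscheme of $\Aa^n_R$ defined by finitely many polynomials of degree at most $d$.

\begin{subcor}[optimal order in the degree]\label{CorDegree}
We have
$$d^{\,n}\leq N_R(n,d)\leq n^{3n(n-1)/2}\,d^{\,n}.$$
\end{subcor}
\begin{proof}
Unless $X=\Aa^n_R$, which has slope $1$, we may take $e=n-1$ in Theorem \ref{upper}. The lower bound is the classical example recalled in \ref{criterion}.
\end{proof}

\begin{subcor}[uniformity in families]\label{CorFamily}
Let $R$ be as in Theorem \ref{upper}, and let $X\to Y$ be a morphism of $R$-schemes of finite presentation. Then the fibres $X_y$, for $y\in Y(R)$, have a common slope.
\end{subcor}
\begin{proof}
Cover $X$ by finitely many affine open sets $X_i$, each mapping to an affine open set $Y_i\subset Y$. For suitable $n$ and $d$, each $X_i$ is defined in $\Aa^n_{Y_i}$ by finitely many equations of degree $\leq d$. For $\gamma>0$ the ring $R_\gamma$ is local, so a point of $X_y(R_\gamma)$ lies in some $X_i$, and then $y\in Y_i(R)$. Hence $N_R(n,d)$ is a slope for $X_y$.
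\end{proof}

In view of the complex and real cases (see \ref{related}), one would expect the factor in front of $d^n$ to be at most $C^n$, or at worst $n^{Cn}$. Our second result shows that this is false, and that Theorem \ref{upper} is close to the truth.

\begin{thm}[lower bound]\label{lower}
For each prime $p$ there is a constant $C$ with the following property. Assume that $K$ has characteristic $p$ and that $[K:K^p]=\infty$. Then for every $n\geq C$ there is a closed subscheme $X\subset\Aa^n_R$, defined by finitely many polynomials of degree at most $2$, such that every slope $N$ for $X$ satisfies
$$\log N\ \geq\ n^2\exp\bigl(-C\sqrt{\log n}\,\bigr).$$
\end{thm}

The two theorems together give:

\begin{subcor}[optimal exponent in the number of variables]\label{CorVariables}
Let $R$ satisfy the assumptions of Theorems \ref{upper} and \ref{lower}; for instance, $R=k[[t]]$ with $k=\FF_p(u_1,u_2,\dots)$. Then, for each fixed $d\geq2$,
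$$N_R(n,d)=\exp\bigl(n^{2+o(1)}\bigr)\qquad(n\to\infty).$$
\end{subcor}

\begin{subrem}
We do not determine the factor $n^{o(1)}$. The examples of Theorem \ref{lower} need an imperfect field, and we do not know whether a bound $(Cd)^n$ holds when $K$ is perfect. The constant $\delta$ cannot be bounded in terms of $n$ and $d$, as the equations $\pi T=0$ ($\pi\in R$) show.
\end{subrem}

\subsection{Related results}\label{related}
The existence of a slope is due to Greenberg \cite{Gr66} for discrete valuation rings and to Moret-Bailly \cite{MB12} in general. From \cite{MB12} we use the separability theorem quoted as \ref{separable} below, as well as the passage to an ultrapower, which goes back to Becker, Denef, Lipshitz and van den Dries \cite{BDLD79}. Rond \cite{Ro10} made Greenberg's induction effective for polynomial equations over $k[[t]]$. His bound is doubly exponential in the number of variables.

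Property \eqref{EqSlope} is a \L ojasiewicz inequality for the distance to the set of \emph{rational} points. For complex points the optimal exponent is $d^n$ \cite{Ko88,JKS92}. For an isolated real zero, Koll\'ar \cite{Ko99} obtained the exponent $\binom{n-1}{\lfloor(n-1)/2\rfloor}d^n$. Theorem \ref{lower} shows that these bounds have no analogue over general Henselian fields.

The proof of Theorem \ref{upper} borrows two tools from transcendence theory. One is the descent on dimension by means of Chow forms, due to Nesterenko and Philippon \cite{Ph86,NP01}. The other is the pair of estimates for Hilbert functions due to Chardin \cite{Ch89} and to Chardin and Philippon \cite{CP99}. We use the latter to find smooth subvarieties with equations of degree linear in $d$, in any characteristic (Proposition \ref{smooth}).

In the proof of Theorem \ref{lower} we store many elements of $K$ in a single one by means of a $p$-basis. Such codings are familiar in the model theory of fields; see \cite{DDF21,AF24}. We also use strict convexity in the way Behrend did \cite{Be46}. The new point is that all the stored elements can be raised to the $p$-th power at once, with very few extra variables (Proposition \ref{round}).

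\subsection{Organization of the paper}
In Section \ref{SecBasic} we reduce Theorem \ref{upper} to a lifting theorem for equations with coefficients in a trivially valued subfield. That theorem is proved in Section \ref{SecLift}. Section \ref{SecLower} contains the examples, and is independent of Sections \ref{SecBasic} and \ref{SecLift}.

\section{Basic constructions}\label{SecBasic}

\subsection{Ultrapowers of valuation rings}\label{ultra}
Choose an ultrafilter $\cU$ on the set $\Gamma^+$ containing all the sets $\gamma+\Gamma^+$, for $\gamma\in\Gamma^+$. Let $R_*$, $K_*$, $\Gamma_*$ be the corresponding ultrapowers, and $\ord_*$ the valuation of $K_*$. Let $C$ be the convex hull of $\Gamma$ in $\Gamma_*$. Composing $\ord_*$ with the projection $\Gamma_*\to\Gamma_*/C$ gives a valuation $w$ on $K_*$ which is trivial on $K$. Its ring is a localization of $R_*$, hence is Henselian if $R$ is. Its residue field is the field denoted by $K^{\langle C\rangle}$ in \cite{MB12}, about which we need one fact.

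\begin{thm}[Moret-Bailly {\cite[\S2]{MB12}}]\label{separable}
If $\widehat K$ is separable over $K$, then so is the residue field of $w$.
\end{thm}

Passing from $\ord$ to $w$ makes the constant $\delta$ disappear. What remains to be proved is the following statement.

\begin{thm}[lifting theorem]\label{lifting}
Let $(L,w)$ be a Henselian valued field with ring $\cO$, and let $k\subset\cO$ be a subfield over which the residue field is separable. Let $X\subset\Aa^n_k$ be defined by polynomials $f=(f_1,\dots,f_r)$ of degree at most $d$. Assume that $\dim X\leq e$, where $0\leq e<n$, and define $N$ by \eqref{EqN}.

Let $x\in\cO^n$, and let $\alpha\geq0$ be an element of the value group with $w(f(x))>N\alpha$. Then there is an $x'\in X(L)$ with $w(x'-x)>\alpha$.
\end{thm}

\subsection{Proof of Theorem \ref{upper} (from Theorem \ref{lifting})}
Suppose that \eqref{EqSlope} fails for every $\delta\in\Gamma^+$, and choose a counterexample $(x_\delta,\alpha_\delta)$ for each $\delta$. The families $(x_\delta)$, $(\alpha_\delta)$ and $(\delta)$ define elements $x\in R_*^n$ and $\alpha,\delta_*\in\Gamma_*^+$, and we have $\ord_*f(x)\geq N\alpha+\delta_*$. The choice of $\cU$ gives $\delta_*>C$. Thus $w(f(x))>N\overline\alpha$, where $\overline\alpha$ is the class of $\alpha$ modulo $C$.

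By \ref{separable}, Theorem \ref{lifting} applies to $k=K$ and $L=K_*$. It gives $x'\in X(K_*)$ with $w(x'-x)>\overline\alpha$. Then $\ord_*(x'-x)>\alpha$, and in particular $x'\in R_*^n$. By \L o\'s' theorem, for $\cU$-almost all $\delta$ there is an $x'_\delta\in X(R)$ with $\ord(x'_\delta-x_\delta)>\alpha_\delta$. This is a contradiction.\qed

\section{Proof of Theorem \ref{lifting}}\label{SecLift}

\subsection{Preliminaries}\label{prelim}
We keep the notations of \ref{lifting} and denote the residue field of $L$ by $\ell$. Extend $w$ to an algebraic closure $\Omega$ of $L$, with ring $\cO_\Omega$. Let $\kb\subset\cO_\Omega$ be the algebraic closure of $k$.

By Hensel's lemma and the separability of $\ell/k$, the field $\kb\cap L$ maps onto the algebraic closure of $k$ in $\ell$. Replacing $k$ by $\kb\cap L$, we may assume that $\ell$ is a regular extension of $k$, that is, linearly disjoint from $\kb$. If $\theta_i\in\kb$ are linearly independent over $k$ and $y_i\in L$, we then have
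\begin{equation}\label{EqOrth}
w\Bigl(\sum_i\theta_iy_i\Bigr)=\min_iw(y_i),
\end{equation}
as one sees by dividing by a $y_i$ of least valuation and reducing.

In this section a \emph{variety} is an irreducible closed subset of $\Aa^n_{\kb}$, and $X$ is regarded as a closed subset of $\Aa^n_{\kb}$. For a variety $Z$, we write $I(Z)\subset\kb[T]=\kb[T_1,\dots,T_n]$ for its ideal, $I(Z)_{\leq t}$ for the space of elements of degree $\leq t$ of this ideal, and $\cO_{\Aa^n,Z}$ for the localization of $\kb[T]$ at $I(Z)$.

\subsection{Equations of small degree}
The first lemma is a known interpolation property (compare \cite{CP99}). We prove it with the B\'ezoutian, as in \cite{SS75}.

\begin{sublem}\label{interpolation}
Let $F$ be a field, let $g_1,\dots,g_s\in F[y_1,\dots,y_s]$ have degree at most $t_0$, and let $\fm$ be a maximal ideal such that $A=F[y]_\fm/(g)$ is nonzero and Artinian. Then $A$ is spanned over $F$ by the monomials of degree at most $s(t_0-1)$.
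\end{sublem}
\begin{proof}
Extend scalars to an algebraic closure of $F$. Then $A$ becomes the product of the local rings of $F[y]/(g)$ at finitely many isolated zeros $z$. Write
$$g_i(y)-g_i(y')=\sum_lg_{il}(y,y')\,(y_l-y'_l),\qquad\deg g_{il}\leq t_0-1,$$
and put $B=\det(g_{il})$. By Cramer's rule, $(y_l-y'_l)B=0$ in $A\otimes_FA$. So the map $\Theta:A^\vee\to A$, $\varphi\mapsto(1\otimes\varphi)(B)$, is $A$-linear.

The simple submodules of $A^\vee$ are spanned by the evaluations at the points $z$. The image under $\Theta$ of the evaluation at $z$ is $\det(g_{il}(y,z))$. This element generates the socle of the local ring at $z$ \cite[\S2.3]{BH}, so it is not zero. Therefore $\Theta$ is injective. Since $\deg B\leq s(t_0-1)$, a linear form which kills all monomials of degree $\leq s(t_0-1)$ lies in the kernel of $\Theta$, and so vanishes.
\end{proof}

\begin{sublem}\label{generation}
Let $W$ be an irreducible component, of dimension $j\geq1$ and codimension $s\geq1$, of the zero set of a family of polynomials of degree at most $t_0$ in $\kb[T]$. Put $t=2jst_0$. Then $I(W)_{\leq t}$ generates the maximal ideal of $\cO_{\Aa^n,W}$.
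\end{sublem}
\begin{proof}
Put $S=\cO_{\Aa^n,W}$. Some $s$ linear combinations $g_1,\dots,g_s$ of the given polynomials form a system of parameters of $S$. After a general linear change of coordinates we may write $T=(y_1,\dots,y_s,u_1,\dots,u_j)$, where $\kb(W)$ has degree $\deg W$ over $F=\kb(u)$. Then $S$ is the localization of $F[y]$ at a maximal ideal.

Let $\mathfrak q\subset S$ be the ideal generated by $I(W)_{\leq t}$, and let $\lambda$ be the length of $S/\mathfrak q$. Since $\mathfrak q$ contains the $g_i$, Lemma \ref{interpolation} shows that $S/\mathfrak q$ has an $F$-basis consisting of $\lambda\deg W$ monomials in $y$ of degree at most $D=s(t_0-1)$. Multiply them by all monomials in $u$ of degree at most $t-D$. The products are linearly independent over $\kb$ modulo $\mathfrak q$, hence modulo $I(W)_{\leq t}$. Thus
$$\lambda\deg W\binom{t-D+j}{j}\ \leq\ \dim_{\kb}\bigl(\kb[T]_{\leq t}/I(W)_{\leq t}\bigr)\ \leq\ \deg W\binom{t+j}{j},$$
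where the second inequality is Chardin's theorem \cite{Ch89}, valid for every variety and every $t\geq1$. On the other hand,
$$\binom{t-D+j}{j}\Big/\binom{t+j}{j}=\prod_{i=1}^j\Bigl(1-\frac{D}{t+i}\Bigr)\geq1-\frac{jD}{t+1}>\frac12.$$
Hence $\lambda=1$.
\end{proof}

A subvariety of $X$ may have very large degree. The next proposition shows that it is nevertheless contained in a subvariety of $X$ which is generically smooth along it and has equations of small degree.

\begin{subprop}\label{smooth}
Let $Z\subset X$ be a variety of dimension $j\geq1$. Then there are a variety $W$ with $Z\subset W\subset X$, of codimension $s$ in $\Aa^n$, and an integer $t\geq1$, such that:
\begin{enumerate}
\item $W$ is smooth at the generic point of $Z$;
\item $I(Z)_{\leq t}$ and $I(W)$ generate the same ideal of $\cO_{\Aa^n,Z}$;
\item $2st\leq n^{3(e-j+1)}d$.
\end{enumerate}
\end{subprop}
\begin{proof}
Put $c=\lfloor n^3/2\rfloor$ and $t_i=c^id$. Let $X_i$ be the zero set of $I(Z)_{\leq t_i}$, and let $e_i$ be the largest dimension of a component of $X_i$ containing $Z$. Since $X\supset X_0\supset X_1\supset\cdots$, we have $e\geq e_0\geq e_1\geq\dots\geq j$. So $e_i=e_{i+1}$ for some $i\leq e-j$. Let $W\supset Z$ be a component of $X_{i+1}$ of dimension $e_{i+1}$. It is also a component of $X_i$.

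Put $s=n-\dim W$ and $t=2s(n-s)t_i$. As $2s^2(n-s)\leq8n^3/27$, we have $st\leq t_{i+1}$, which gives (iii). By Lemma \ref{generation}, some $P_1,\dots,P_s\in I(W)_{\leq t}$ generate the maximal ideal of $\cO_{\Aa^n,W}$. Since $\kb$ is perfect, their Jacobian matrix has an $s\times s$ minor $J$ which does not vanish on $W$. Now $\deg J\leq st\leq t_{i+1}$, and $I(Z)_{\leq t_{i+1}}$ vanishes on $W$. Hence $J$ does not vanish on $Z$.

It follows that the $P_l$ define a smooth scheme of codimension $s$ near the generic point of $Z$. This scheme contains $W$, so it coincides with $W$ there, which proves (i). Finally, (ii) follows from the inclusions
\[
\{P_1,\dots,P_s\}\subset I(Z)_{\leq t}\subset I(Z)_{\leq t_{i+1}}\subset I(W).\qedhere
\]
\end{proof}

\subsection{Application of Hensel's lemma}
The following proposition is the step that produces rational points. Note that for $P\in\kb[T]$ and $z\in\cO_\Omega^n$ with $P(z)=0$, we have $w(P(x))\geq w(z-x)$.

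\begin{subprop}\label{auxiliary}
Let $Z\subset X$ be a variety of dimension $j\geq1$. There is a polynomial $Q\in\kb[T]$, not vanishing on $Z$, with $2\deg Q\leq n^{3(e-j+1)}d$ and with the following property. For every $z\in Z(\Omega)$ such that $w(z-x)>2w(Q(x))$, there is an $x'\in X(L)$ with $2w(x'-x)\geq w(z-x)$.
\end{subprop}
\begin{proof}
Take $W$, $s$, $t$ as in \ref{smooth}, and put $V=I(Z)_{\leq t}$. Any $z$ as in the statement lies in $\cO_\Omega^n$, because $w(Q(x))\geq0$.

Suppose first that $V$ is not spanned by $V\cap k[T]$. Then some $P\in V$ can be written $\sum\theta_iP_i$, with the $\theta_i\in\kb$ linearly independent over $k$, with $P_i\in k[T]_{\leq t}$, and with $P_1\notin V$. Take $Q=P_1$. By \eqref{EqOrth}, every $z\in Z(\cO_\Omega)$ satisfies $w(Q(x))\geq w(P(x))\geq w(z-x)$. So no $z$ satisfies the hypothesis, and we are done.

Suppose now that $V$ is spanned by $V\cap k[T]$. By \ref{smooth} and Nakayama's lemma, there are $P_1,\dots,P_s\in V\cap k[T]$ which generate $I(W)\cO_{\Aa^n,Z}$. They vanish on $W$. Their Jacobian matrix has an $s\times s$ minor which does not vanish on $Z$, and we take this minor for $Q$. Its degree is at most $st$.

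Let $z\in Z(\Omega)$ be such that $\rho:=w(z-x)>2w(Q(x))$. Evaluate the Jacobian matrix at $x$, and choose an $s\times s$ submatrix $M$ whose determinant $J$ has least valuation $\mu$. Then $\rho>2\mu$. We may assume that $M$ consists of the first $s$ columns. View $P=(P_1,\dots,P_s)$ as a column, and put
$$G(y)=J^{-2}\adj(M)\,P(x+Jy),\qquad y=(y_1,\dots,y_n).$$
The constant term of $G$ has valuation at least $\rho-2\mu>0$. The linear part is given by a matrix $(I_s\mid *)$ whose entries are, up to sign, quotients of minors by $J$; so they lie in $\cO$. The terms of higher degree have coefficients in $\cO$ too. By Hensel's lemma, $G$ has a zero $y'\in\cO^n$ with $w(y')>0$ and $y'_{s+1}=\dots=y'_n=0$, and the form of $G$ shows that $w(y')=w(G(0))$. The point $x'=x+Jy'\in L^n$ thus satisfies
$$w(x'-x)\geq\rho-\mu,\qquad\text{whence}\qquad2w(x'-x)\geq\rho.$$

It remains to see that $x'\in X(L)$. Let $B$ be the localization of $\cO_\Omega[y]/(G)$ at the ideal generated by the $y_l$ and the maximal ideal of $\cO_\Omega$. It is a local ring of a smooth algebra over the normal domain $\cO_\Omega$, so it is a domain \cite[Tag 033C]{Stacks}. Both $y'$ and $(z-x)/J$ are zeros of $G$ of positive valuation, so both define homomorphisms $B\to\cO_\Omega$. The localization of $B$ at the kernel of the second one is the local ring at $z$ of the $\Omega$-scheme $P=0$. This scheme is smooth of dimension $n-s$ at $z$, and it contains $W_\Omega\ni z$; so it coincides with $W_\Omega$ near $z$. Since $W\subset X$, the elements $f_i(x+Jy)$ vanish in this localization. They therefore vanish in the domain $B$, and $f_i(x')=0$.
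\end{proof}

\subsection{Local heights}
We recall the properties of Chow forms that we need (see \cite{Ph86}, \cite[Chapter 5]{NP01} or \cite[\S1]{DKS13}). Let $Y$ be an effective cycle of pure dimension $j$ on $\PP^n_{\kb}$. Its Chow form $F_Y(U_0,\dots,U_j)$ is a polynomial over $\kb$ in the coefficients of $j+1$ linear forms $U_i$. It is defined up to a factor in $\kb^\times$ and is multiplicative in $Y$. It vanishes exactly when the $U_i$ have a common zero on the support of $Y$.

Let $Z$ be a variety of dimension $j\geq1$ and degree $\Delta$, which we identify with its closure in $\PP^n_{\kb}$. Let $Q\in\kb[T]$ have degree at most $q$, where $q\geq1$, and not vanish on $Z$. Put $\widetilde Q=T_0^qQ(T/T_0)$. The intersection cycle $Z\cdot\widetilde Q$ has dimension $j-1$ and degree $q\Delta$. If $u_1,\dots,u_j$ are linear forms over $\Omega$ with finitely many common zeros on $Z$, the \emph{Poisson formula} states that
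\begin{equation}\label{EqPoisson}
F_Z(U,u_1,\dots,u_j)=\prod_{i=1}^{\Delta}U(z_i),\qquad F_{Z\cdot\widetilde Q}(u_1,\dots,u_j)=\theta\prod_{i=1}^{\Delta}\widetilde Q(z_i),
\end{equation}
where $\theta\in\kb^\times$ and the vectors $z_i\in\Omega^{n+1}$ represent points of $Z$.

For $\lambda=(\lambda_1,\dots,\lambda_n)$, put $u_\lambda=\sum_l\lambda_l(T_l-x_lT_0)$; this is the general linear form vanishing at $x$. The \emph{Gauss valuation} of a polynomial over $\Omega$ is the least valuation of its coefficients. We define the \emph{height} $h(Y)$ to be the Gauss valuation of
$$F_Y(u_{\lambda^0},\dots,u_{\lambda^j})\in\cO_\Omega[\lambda^0,\dots,\lambda^j].$$
Thus $0\leq h(Y)\leq\infty$, and $h$ is additive by Gauss' lemma. It is clear that $h(\PP^n)=\infty$, and that $h(\{z\})=w(z-x)$ for $z\in\kb^{\,n}$. If $Y$ lies in the hyperplane $T_0=0$, then $F_Y$ does not involve the coefficients of $T_0$, so $h(Y)=0$.

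\begin{sublem}\label{heights}
Let $Z$ and $Q$ be as above. There are $\rho_1,\dots,\rho_\Delta\geq0$ such that
$$h(Z)=\sum_i\rho_i,\qquad h(Z\cdot\widetilde Q)\geq\sum_i\min\bigl(w(Q(x)),\rho_i\bigr),$$
and each nonzero $\rho_i$ is equal to $w(z-x)$ for some $z\in Z(\Omega)\cap\Omega^n$.
\end{sublem}
\begin{proof}
Choose $\lambda^1,\dots,\lambda^j\in\kb^{\,n}$ so that the forms $u_i=u_{\lambda^i}$ satisfy the following conditions:
\begin{itemize}
\item their reductions have finitely many common zeros on $Z$;
\item the polynomial $F_Z(u_\lambda,u_1,\dots,u_j)$ in $\lambda$ has Gauss valuation $h(Z)$;
\item $w(F_{Z\cdot\widetilde Q}(u_1,\dots,u_j))=h(Z\cdot\widetilde Q)$.
\end{itemize}
This is possible because each condition holds on a dense Zariski open set over the residue field of $\Omega$, and $\kb$ is infinite. (For the first one, note that the hyperplanes through a point have no other base point.)

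By the first condition, the polynomial $F_Z(U,u_1,\dots,u_j)$ in $U$ has Gauss valuation zero. So in \eqref{EqPoisson} we may normalize the vectors $z_i=(z_{i0},\dots,z_{in})$ to have valuation zero. Put $\rho_i=\min_lw(z_{il}-x_lz_{i0})$. Then \eqref{EqPoisson} gives $h(Z)=\sum\rho_i$ and $h(Z\cdot\widetilde Q)=\sum w(\widetilde Q(z_i))$. The difference $\widetilde Q(z_i)-z_{i0}^qQ(x)$ has valuation at least $\rho_i$, whence the inequality. If $\rho_i>0$, then $z_{i0}$ is a unit, and $z_i$ represents an affine point $z$ with $w(z-x)=\rho_i$.
\end{proof}

\subsection{End of the proof of Theorem \ref{lifting}}
Put $\beta=w(f(x))>N\alpha$, and assume that no $x'\in X(L)$ satisfies $w(x'-x)>\alpha$. In particular $0<\beta<\infty$. Define
$$b_j=\begin{cases}d&(e<j\leq n),\\ n^{3(e-j+1)}d&(1\leq j\leq e),\end{cases}\qquad B_j=b_{j+1}\cdots b_n,$$
so that $B_n=1$ and $B_0=N$. By descending induction on $j$, we construct varieties $Z_j$ of dimension $j$ such that
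\begin{equation}\label{EqInduction}
\deg Z_j\leq B_j,\qquad B_j\,h(Z_j)\geq\beta\deg Z_j.
\end{equation}
We start with $Z_n=\Aa^n$. Given $Z=Z_j$ with $j\geq1$, it suffices to find an effective cycle $Y$ of dimension $j-1$ with
\begin{equation}\label{EqCycle}
0<\deg Y\leq B_{j-1},\qquad B_{j-1}\,h(Y)\geq\beta\deg Y.
\end{equation}
Indeed, by additivity some component of $Y$ then satisfies \eqref{EqInduction} for $j-1$. This component has positive height, so it is not at infinity.

If $Z\not\subset X$, let $Q$ be one of the $f_i$ which does not vanish on $Z$. Take $q=d$ and $Y=Z\cdot\widetilde Q$. Lemma \ref{heights} gives $h(Y)\geq\min(\beta,h(Z))$, so $B_jh(Y)\geq\beta\deg Z$ by \eqref{EqInduction}. Since $\deg Y=d\deg Z$ and $d\leq b_j$, we get \eqref{EqCycle}.

If $Z\subset X$, then $j\leq e$. Let $Q$ be given by Proposition \ref{auxiliary}, and take $q=\lfloor b_j/2\rfloor$ and $Y=Z\cdot\widetilde Q$. Let $\rho$ be the largest of the $\rho_i$ of Lemma \ref{heights}. By \eqref{EqInduction},
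$$B_j\rho\geq\beta>N\alpha\geq2B_j\alpha,$$
so $\rho>2\alpha$. If we had $\rho>2w(Q(x))$, Proposition \ref{auxiliary} would give $x'\in X(L)$ with $w(x'-x)>\alpha$. Hence $\rho_i\leq2w(Q(x))$ for all $i$, and Lemma \ref{heights} gives $2h(Y)\geq h(Z)$. Since $\deg Y=q\deg Z$ and $2q\leq b_j$, we again get \eqref{EqCycle}.

Finally, $Z_0$ is a point $z\in\kb^{\,n}$ with $Nw(z-x)\geq\beta>N\alpha$. So $w(z-x)>\alpha\geq0$, and $z$ is the reduction of $x$. Its coordinates lie in $\kb\cap\ell=k$, and $f(z)=0$ because $\beta>0$. Thus $z\in X(k)$, contrary to our assumption.\qed

\section{Lower bounds}\label{SecLower}

\subsection{A criterion}\label{criterion}
Let $X\subset\Aa^n_R$ be defined by $f$, and let $\rho$ be a positive integer.

\begin{sublem}\label{test}
Assume that $X(R)$ is a single point $\xi$, and that for each nonzero $\pi\in R$ there is an $x\in R^n$ with $\ord f(x)\geq\rho\ord\pi$ and $\ord(x-\xi)\leq\ord\pi$. Then every slope for $X$ is at least $\rho$.
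\end{sublem}
\begin{proof}
Suppose that \eqref{EqSlope} holds with $N<\rho$. Fix $\varepsilon>0$ in $\Gamma$, take $\pi$ of valuation $\gamma=N\varepsilon+\delta$, and put $\alpha=\gamma+\varepsilon$. Then $N\alpha+\delta=(N+1)\gamma\leq\ord f(x)$. So $\ord(x-\xi)\geq\alpha>\gamma$, a contradiction.
\end{proof}

For instance, consider the well-known chain (see \cite[Example 1]{Ko99})
\begin{equation}\label{EqChain}
y_2=y_1^D,\quad\dots,\quad y_M=y_{M-1}^D,\quad y_M^D=0.
\end{equation}
The points $(\pi,\pi^D,\dots,\pi^{D^{M-1}})$ show that its slopes are at least $D^M$. For $D=d$ and $M=n$, this proves the lower bound in \ref{CorDegree}. It also shows that Theorem \ref{upper} is sharp when $e=0$.

We shall express \eqref{EqChain}, with $D=p^M$, by quadratic equations. Treating the $M$ equations separately would take on the order of $M^2$ variables. We show that $M^{1+o(1)}$ variables suffice.

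\subsection{Computing with quadrics}
From now on $K$ has characteristic $p$ and $[K:K^p]=\infty$. Fix an integer $m\geq1$, and choose $2m+2$ elements
$$a=(a_0,\dots,a_m),\qquad b=(b_0,\dots,b_m)$$
of $K$ which are $p$-independent. We may take them to be units of $R$, since replacing an element $c$ by $c^{-1}$ or $1+c$ does not change $K^p(c)$. For every power $q$ of $p$, the monomials in $a,b$ with all exponents in $[0,q)$ are linearly independent over $K^q$. In particular, $A:=\FF_p[a^{\pm1},b^{\pm1}]\subset R$ is a ring of Laurent polynomials.

Let $I=\{0,\dots,p^m-1\}^m$, a set with $M:=p^{m^2}$ elements, and let $y=(y_l)_{l\in I}$ be indeterminates. We write $A[y^q]$ for the $A$-algebra generated by the $y_l^q$. Define an $\FF_p$-linear map $\Lambda_q:A[y^q]\to A[y]$ on monomials by
$$\Lambda_q\bigl(a^ub^vy^{qz}\bigr)=\begin{cases}a^{u/q}\,b^{v/q}\,y^z&\text{if $u,v\in q\ZZ^{m+1}$},\\0&\text{otherwise.}\end{cases}$$
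If $q=p^r$, then $\Lambda_q$ is the $r$-th iterate of $\Lambda_p$.

A \emph{program} of length $\nu$ consists of polynomials $\Phi_1,\dots,\Phi_\nu\in A[y]$, together with a finite system of equations of degree at most $2$ over $A$ in $y$ and in $\nu$ further unknowns. We require that, for every value of $y$ in $R^I$, the system has exactly one solution in $R^\nu$, namely $(\Phi_1(y),\dots,\Phi_\nu(y))$. We say that the program \emph{computes} the polynomials $1$, $y_l$ and $\Phi_i$. The \emph{cost} of an extension of a program is the increase in length.

\begin{sublem}\label{operations}
A program can be extended so as to compute:
\begin{enumerate}
\item a product of two computed polynomials, or an $A$-linear combination of computed polynomials, at cost $1$;
\item the polynomial $\Lambda_q(U)$, where $q=p^r$ and $U\in A[y^q]$ is computed, at cost $rp^{2m+3}$.
\end{enumerate}
\end{sublem}
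\begin{proof}
Part (i) is clear. For (ii) we may assume that $r=1$. We have $U=\sum a^ub^vU_{u,v}^p$, where $u$ and $v$ run through $\{0,\dots,p-1\}^{m+1}$, with $U_{u,v}\in A[y]$ and $U_{0,0}=\Lambda_p(U)$. Add unknowns $Z_{u,v}$ and the equation
$$U=\sum_{u,v}a^ub^vZ_{u,v}^p,$$
in which $U$ stands for the unknown that computes it. By $p$-independence, its only solution is $Z_{u,v}=U_{u,v}(y)$. To make the equations quadratic, add unknowns for $Z_{u,v}^2,\dots,Z_{u,v}^p$. This makes $p\cdot p^{2m+2}$ unknowns in all.
\end{proof}

\subsection{Simultaneous $p$-th powers}
Put
$$Q=p^{3m},\qquad q=p^3Q^2=p^{6m+3},\qquad t=pQq=p^{9m+4}.$$
By \ref{operations}, applying $\Lambda_q$ or $\Lambda_Q$ costs at most $(6m+3)p^{2m+3}\leq q$.

For $l\in I$, put $\hat l=(l_1^2+\dots+l_m^2,\,l_1,\dots,l_m)\in\ZZ^{m+1}$, and let $P$ be the convex hull of these points. Since $m<p^m$, we have $P\subset[0,Q)^{m+1}$. Since the points $\hat l$ lie on a paraboloid, \emph{each of them is a vertex of $P$}. For an integer $E\geq0$, put
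$$S_E(a)=\sum_{l\in I}a^{\hat l}\,y_l^E,\qquad S_E(b)=\sum_{l\in I}b^{\hat l}\,y_l^E.$$

We want to pass from $S_E$ to $S_{pE}$. Raising $S_E(a)$ to the $p$-th power will not do, as it also multiplies the exponents of $a$ by $p$. We proceed in many small steps instead, during which we tolerate some unwanted terms.

We say that $H\in\FF_p[a,y]$ has \emph{type $E$} if all exponents of $a$ occurring in $H$ lie in $P$, and the coefficient of $a^{\hat l}$ in $H$ is $y_l^E$ for every $l\in I$. For example, $S_E(a)$ has type $E$.

\begin{sublem}\label{rules}
The following rules hold.
\begin{enumerate}
\item If $H_1,\dots,H_q\in\FF_p[a,y^q]$ have types $E_1,\dots,E_q$, then $\Lambda_q(H_1\cdots H_q)$ has type $(E_1+\dots+E_q)/q$.
\item Let $E$ be divisible by $q$, and let $G$ be an integer with $1\leq G\leq q/Q$. Then, for every $U\in\FF_p[a,y^q]$,
$$\Lambda_q\Bigl(U\cdot S_E(b)^G\cdot\sum_{l\in I}b^{-G\hat l}a^{\hat l}\Bigr)=\Lambda_q\bigl(U\cdot S_{GE}(a)\bigr).$$
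\item If $H\in\FF_p[a,y^Q]$ has type $E$, and $c$ denotes either $a$ or $b$, then
$$\Lambda_Q\Bigl(H\cdot\sum_{l\in I}a^{-\hat l}c^{Q\hat l}\Bigr)=S_{E/Q}(c).$$
\end{enumerate}
\end{sublem}
\begin{proof}
(i) The exponents of $a$ in the product lie in $qP$. As $\hat l$ is a vertex, a sum of $q$ points of $P$ equals $q\hat l$ only if all of them equal $\hat l$. So the coefficient of $a^{q\hat l}$ in the product is $y_l^{E_1+\dots+E_q}$.

(ii) In the expansion of the left-hand product, the exponents of $b$ are the vectors $\hat l^{(1)}+\dots+\hat l^{(G)}-G\hat l$, with $l,l^{(1)},\dots,l^{(G)}\in I$. Their coordinates have absolute value less than $GQ\leq q$. Such a vector is therefore divisible by $q$ only if it is zero, that is, only if $l^{(1)}=\dots=l^{(G)}=l$. The corresponding terms add up to $U\cdot S_{GE}(a)$.

(iii) For a lattice point $u\in P$, the coordinates of $u-\hat l$ have absolute value less than $Q$. So $u-\hat l$ is divisible by $Q$ only if $u=\hat l$.
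\end{proof}

Rule (i) only takes averages of types, and rule (iii) lowers the type. The gain comes from (ii): it lets us use $S_{GE}(a)$ as one of the $q$ factors in (i), although we have not computed this polynomial.

\begin{subprop}\label{round}
Let $E>0$ be divisible by $q^{t+1}$. A program which computes $S_E(a)$ and $S_E(b)$ can be extended, at cost at most $8qt$, so as to compute $S_{pE}(a)$ and $S_{pE}(b)$.
\end{subprop}
\begin{proof}
We compute successively polynomials $H_0,\dots,H_t$ such that
\begin{equation}\label{EqTypes}
H_i\in\FF_p\bigl[a,y^{E/q^i}\bigr]\quad\text{and}\quad H_i\text{ has type }iE/q.
\end{equation}
Take $H_0=S_0(a)$, which lies in $A$. For $1\leq i\leq q$, take $H_i=\Lambda_q\bigl(S_0(a)^{q-i}S_E(a)^i\bigr)$. Then \eqref{EqTypes} holds by \ref{rules}\,(i).

Now let $q\leq i<t$. Write
$$2i+q=Gq+i',\qquad0\leq i'<q.$$
Then $1\leq G\leq2pQ+1\leq q/Q$. Put
$$H_{i+1}=\Lambda_q\Bigl(H_i^{\,q-2}\,H_{i'}\cdot S_E(b)^G\cdot\sum_{l\in I}b^{-G\hat l}a^{\hat l}\Bigr).$$
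The argument of $\Lambda_q$ lies in $A[y^{E/q^i}]$, and $q$ divides $E/q^i$. So $H_{i+1}$ is well defined and lies in $A[y^{E/q^{i+1}}]$. By \ref{rules}\,(ii), it is equal to $\Lambda_q\bigl(H_i^{q-2}H_{i'}S_{GE}(a)\bigr)$. By \ref{rules}\,(i), it therefore has type
$$\frac1q\Bigl((q-2)\frac{iE}{q}+\frac{i'E}{q}+GE\Bigr)=\frac{(i+1)E}{q}.$$
This proves \eqref{EqTypes}. In particular, $H_t$ lies in $\FF_p[a,y^Q]$ and has type $tE/q=pQE$. Rule \ref{rules}\,(iii) now yields $S_{pE}(a)$ and $S_{pE}(b)$.

Each of $H_1,\dots,H_t$, $S_{pE}(a)$, $S_{pE}(b)$ requires at most $2q$ multiplications and one application of $\Lambda_q$ or $\Lambda_Q$. The total cost is thus at most $1+3q(t+2)\leq8qt$.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}
Put $E=q^{t+1}$ and $D=p^M$. We first compute all the $y_l^E$, by taking $t+1$ successive $q$-th powers; this costs at most $Mq(t+1)$. We then compute $S_E(a)$ and $S_E(b)$, at cost $2$. Applying Proposition \ref{round} $M$ times, we obtain a program which computes $S_{DE}(a)$. Counting the $y_l$, the number of unknowns is at most
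$$M+Mq(t+1)+2+8Mqt\ \leq\ 16Mqt\ \leq\ n_m:=p^{m^2+15m+11}.$$

Number the elements of $I$ from $1$ to $M$. Write $y_1,\dots,y_M$ for the indeterminates and $c_1,\dots,c_M$ for the corresponding monomials $a^{\hat l}$. Let $X$ be defined by the equations of the program and the single further equation
\begin{equation}\label{EqLast}
S_{DE}(a)=\sum_{i=1}^{M-1}c_i\,y_{i+1}^E,
\end{equation}
which is linear in the unknowns of the program. Thus $X$ is defined by equations of degree at most $2$.

At a solution of the program, the difference of the two sides of \eqref{EqLast} is
$$\sum_{i=1}^{M-1}c_i\,(y_i^D-y_{i+1})^E+c_M\,y_M^{DE}.$$
The $c_i$ are linearly independent over $K^Q\supset K^E$. Hence \eqref{EqLast} is equivalent to the chain \eqref{EqChain}, and $X(R)$ consists of a single point, at which $y=0$. On the other hand, let $\pi\in R$, put $y_i=\pi^{D^{i-1}}$, and give the other unknowns the values prescribed by the program. Then all equations hold except possibly \eqref{EqLast}, where the error is $c_M\pi^{D^ME}$. By Lemma \ref{test}, every slope $N$ for $X$ satisfies
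$$N\geq D^M=p^{M^2}.$$

Finally, let $n\geq n_1$, and let $m$ be the largest integer with $n_m\leq n$. We embed the corresponding $X$ in $\Aa^n_R$ by setting the remaining coordinates equal to zero. We have $m\leq\sqrt{\log_pn}$ and $n<n_{m+1}=Mp^{17m+27}$. Therefore
$$\log N\ \geq\ M^2\log p\ \geq\ n^2\,p^{-34m-54}\log p\ \geq\ n^2\exp\bigl(-C\sqrt{\log n}\,\bigr)$$
for a constant $C$ depending only on $p$.\qed

\begin{subrem}
The example in $n$ variables uses only $2m+2=O(\sqrt{\log n})$ elements of a $p$-basis. So it exists as soon as the degree of imperfection of $K$ is that large.
\end{subrem}

\begin{thebibliography}{99}

\bibitem{AF24} S.~Anscombe and A.~Fehm, \emph{Universal-existential theories of fields}, arXiv:2405.12771.

\bibitem{BDLD79} J.~Becker, J.~Denef, L.~Lipshitz and L.~van den Dries, \emph{Ultraproducts and approximation in local rings I}, Invent. Math. \textbf{51} (1979), 189--203.

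\bibitem{Be46} F.~A.~Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem{Ch89} M.~Chardin, \emph{Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique}, Bull. Soc. Math. France \textbf{117} (1989), 305--318.

\bibitem{CP99} M.~Chardin and P.~Philippon, \emph{R\'egularit\'e et interpolation}, J. Algebraic Geom. \textbf{8} (1999), 471--481; erratum, \textbf{11} (2002), 599--600.

\bibitem{DDF21} N.~Daans, P.~Dittmann and A.~Fehm, \emph{Existential rank and essential dimension of diophantine sets}, arXiv:2102.06941.

\bibitem{DKS13} C.~D'Andrea, T.~Krick and M.~Sombra, \emph{Heights of varieties in multiprojective spaces and arithmetic Nullstellens\"atze}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), 549--627.

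\bibitem{Gr66} M.~J.~Greenberg, \emph{Rational points in Henselian discrete valuation rings}, Publ. Math. IH\'ES \textbf{31} (1966), 59--64.

\bibitem{JKS92} S.~Ji, J.~Koll\'ar and B.~Shiffman, \emph{A global \L ojasiewicz inequality for algebraic varieties}, Trans. Amer. Math. Soc. \textbf{329} (1992), 813--818.

\bibitem{Ko88} J.~Koll\'ar, \emph{Sharp effective Nullstellensatz}, J. Amer. Math. Soc. \textbf{1} (1988), 963--975.

\bibitem{Ko99} J.~Koll\'ar, \emph{An effective \L ojasiewicz inequality for real polynomials}, Period. Math. Hungar. \textbf{38} (1999), 213--221.

\bibitem{MB12} L.~Moret-Bailly, \emph{An extension of Greenberg's theorem to general valuation rings}, Manuscripta Math. \textbf{139} (2012), 153--166.

\bibitem{NP01} Yu.~V.~Nesterenko and P.~Philippon (eds.), \emph{Introduction to algebraic independence theory}, Lecture Notes in Math. \textbf{1752}, Springer, 2001.

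\bibitem{Ph86} P.~Philippon, \emph{Crit\`eres pour l'ind\'ependance alg\'ebrique}, Publ. Math. IH\'ES \textbf{64} (1986), 5--52.

\bibitem{Ro10} G.~Rond, \emph{Bornes effectives des fonctions d'approximation des solutions formelles d'\'equations binomiales}, J. Algebra \textbf{323} (2010), 2547--2555.

\bibitem{SS75} G.~Scheja and U.~Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. \textbf{278/279} (1975), 174--190.

\bibitem{Stacks} \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
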